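# A short proof of the suppression of crossings for lattice dispersion relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lukkarinen proved that a real-analytic lattice dispersion relation, subject to an integrability condition at its critical points, suppresses crossings if and only if it is not constant on any affine hyperplane. We prove this theorem by two integrations by parts on the torus and a pigeonhole argument. The proof uses no local coordinates and works under a weaker integrability condition. A short supplement, not needed for the theorem, improves the exponent to the optimal order of magnitude in the type of the dispersion relation.

## 1. Introduction

Let $d\ge3$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $\omega:\mathbb T^d\to\mathbb R$ be smooth; we identify it with its periodic extension. For $0<\beta\le1$ put
$$
h(t)=\frac1{|t+i\beta|},\qquad L=1+|\ln\beta|,
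$$
and define the crossing integral
$$
I(\beta)=\sup_{\alpha\in\mathbb R^3,\;k_0\in\mathbb T^d}\ \iint_{(\mathbb T^d)^2}\prod_{j=1}^3h\big(\omega(k_j)-\alpha_j\big)\,dk_1\,dk_2,
\qquad k_3=k_1-k_2+k_0 .
$$
One says that $\omega$ *suppresses crossings* if there are $\gamma>0$, $C$ and $m$ such that $I(\beta)\le CL^m\beta^{\gamma-1}$ for all $0<\beta\le1$. This estimate controls the crossing graphs in derivations of kinetic equations [2, 3, 4]. We give a new proof of the following result, at full strength.

**Theorem A** (Lukkarinen [1, Theorem 2.3]). *Let $\omega$ be real-analytic. Suppose that for some $c_0,p_0\ge0$,*
$$
\int_{\{|\nabla\omega|\ge s\}}|\nabla\omega|^{-3}\,dx\le c_0(1+|\ln s|)^{p_0}\qquad\text{for all }s>0. \tag{1}
$$
*Then $\omega$ suppresses crossings if and only if it is not constant on any affine hyperplane.*

### Previous results

For the nearest-neighbour Laplacian in $d=3$, Chen [2] obtained $\gamma=1/5$, and Erdős, Salmhofer and Yau [3] obtained $\gamma=1/4$. Erdős and Salmhofer [5] proved a logarithmic bound for a related four-denominator integral, away from exceptional energies.

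Feldman, Salmhofer and Trubowitz [6] proved analogous volume estimates near a regular Fermi surface. Feldman and Salmhofer [7] extended them to allow nondegenerate saddle points. Both papers *assume* a quantitative "no-nesting" condition, which says that normals to the surface are rarely almost parallel.

The only earlier proof of Theorem A that I know is the original one [1, Sections 3–6 and Appendix A]. It constructs charts that flatten the level sets, and estimates their higher derivatives as they degenerate near critical points. It then selects a direction in $\mathbb R^{2d}$ in which three curvature terms do not cancel, and applies resolvent estimates for almost polynomial functions. It gives
$$
\gamma=\frac1{3n_0(n_0+1)} .
$$
Here $n_0$ is such that, at every point of every affine hyperplane, some derivative of $\omega$ along the hyperplane, of order between $2$ and $n_0$, is nonzero.

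### What is new

For a unit vector $u$, the operators $\partial_i^u=\partial_i-u_i\,(u\cdot\nabla)$ span the derivatives along $u^\perp$. For $n\ge1$ let
$$
\mathcal D_n^u=\{\partial^u_{i_1}\cdots\partial^u_{i_n}\omega:\ 1\le i_1,\dots,i_n\le d\},
\qquad
D_n(x,u)=\max_{\phi\in\mathcal D_n^u}|\phi(x)| .
$$
The functions $D_n$ are continuous on $\mathbb T^d\times S^{d-1}$. Define the *type* $N$ of $\omega$ as the least integer such that $D_1,\dots,D_N$ have no common zero. Put $N=\infty$ if there is no such integer. Then $2\le N\le n_0$. We deduce Theorem A from the following statement.

**Theorem B.** *Let $\omega$ be smooth and of type $N$.*

*(a) If $N<\infty$ and $|\nabla\omega|^{-1}\in L^{2+p}(\mathbb T^d)$ for some $0<p\le1$, then $I(\beta)\le CL^3\beta^{\gamma-1}$ with $\gamma=p\,5^{-N}$.*

*(b) For every integer $n$ with $2\le n\le N$, there is $c_n>0$ such that $I(\beta)\ge c_n\beta^{2(d-1)/n-1}$.*

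The main contribution is the proof, which is complete in Section 2. Its key step is Lemma 2, a bound for two denominators obtained by one integration by parts. We apply that lemma twice: to derivatives of $\omega$, to prove no-nesting, and to translates of $\omega$, to bound the rest of the integral. The vector fields involved are globally smooth, so nothing has to be localized near the critical points.

Section 3 shows that the method also improves the explicit exponent of [1].

**Theorem C.** *Let $\omega$ be smooth and of type $N<\infty$, with $|\nabla\omega|^{-1}\in L^q(\mathbb T^d)$ for all $q<3$. Then $I(\beta)\le C_\gamma\beta^{\gamma-1}$ for every $\gamma<2/(2N+1)$.*

Theorem C applies whenever the "if" part of Theorem A does. Together with Theorem B(b), it places the optimal exponent between $2/(2N+1)$ and $2(d-1)/N$.

### Sources of the ideas

Splitting the integral according to the angle between normals goes back to [6] and is also used in [1]. The compactness argument giving $N<\infty$ is from [1], and Theorem B(b) is a Knapp-type version of the lower bound there.

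Stopping at the first large derivative is a standard device in van der Corput and sublevel set estimates [8]. Gressman [9] applies it to Jacobians, using finiteness theorems of Gabrielov and Khovanskii to control multiplicities; Lemma 2 makes such control unnecessary here. For a single closed smooth hypersurface, the equivalence of finite type and no-nesting appears in Zhuge [10, Section 3]. No result from these papers is used in our proofs.

## 2. Proof of Theorems A and B

### Notation

Moving $\alpha$ to the nearest point of the interval $\omega(\mathbb T^d)$ can only increase $h(\omega-\alpha)$. We therefore take all energies $\alpha,\alpha_j$ in that interval. Define a measure on $\mathbb T^d$ by
$$
d\mu=h(\omega(x)-\alpha)\,dx,
$$
and write $\mu_j$ for this measure when $\alpha=\alpha_j$. Constants never depend on $\beta$, the energies, $k_0$ or $u$. Since $I(\beta)\le\beta^{-3}$, upper bounds for $I(\beta)$ need only be proved for small $\beta$.

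We have $h\le1/\beta$. The primitive $H(t)=\operatorname{arsinh}(t/\beta)$ of $h$ satisfies $|H|\le CL$ on bounded sets.

For $a,b\in\mathbb R^d$ write $|a\wedge b|^2=\sum_{i<j}(a_ib_j-a_jb_i)^2$. For a unit vector $u$ we have $|u\wedge\nabla\phi|^2=\sum_i(\partial_i^u\phi)^2$ and
$$
|a\wedge b|\ge|a|\,|u\wedge b|-|b|\,|u\wedge a| . \tag{2}
$$
To check (2) for $a\ne0$, write $b=ta+b'$ with $b'\perp a$. Multiply $|u\wedge b|\le|t|\,|u\wedge a|+|b'|$ by $|a|$, and use $|ta|\le|b|$ and $|a||b'|=|a\wedge b|$.

In Steps 1–4 we assume the hypotheses of Theorem B(a).

### Step 1. Integration by parts across the level sets

Put $w=(|\nabla\omega|^2+\beta^2)^{-1/2}$. Then $w|\nabla\omega|\le1$ and $|\nabla w|\le Cw^2$.

**Lemma 1.** *For $0\le r\le1$,*
$$
\int|\nabla\omega|^{-r}\,d\mu\le CL\int w^{2+r}\,dx+\int|\nabla\omega|^{-1-r}\,dx .
$$

*Proof.* The smooth field $V=w^{2+r}\nabla\omega$ satisfies $|\operatorname{div}V|\le Cw^{2+r}$. Hence
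$$
\int w^{2+r}|\nabla\omega|^2\,d\mu=\int V\cdot\nabla\big[H(\omega-\alpha)\big]\,dx
=-\int H(\omega-\alpha)\operatorname{div}V\,dx\le CL\int w^{2+r}\,dx .
$$
Where $|\nabla\omega|\ge\beta$, use $|\nabla\omega|^{-r}\le3w^{2+r}|\nabla\omega|^2$. Elsewhere, the density of $\mu$ is at most $1/\beta\le|\nabla\omega|^{-1}$. ∎

For $r=p$ the bound in the lemma is at most $CL$. Since $\nabla\omega$ is bounded, it follows that
$$
\mu(\mathbb T^d)\le CL,\qquad \mu\{|\nabla\omega|<s\}\le CLs^p\quad(s>0). \tag{3}
$$

### Step 2. Integration by parts along the level sets

**Lemma 2.** *For smooth $\phi:\mathbb T^d\to\mathbb R$ with $\|\phi\|_{C^2}\le M$,*
$$
\int h(\phi)\,|\nabla\omega\wedge\nabla\phi|^2\,d\mu\le C_ML^2 .
$$

*Proof.* Fix $i<j$. The field $X=(\partial_i\omega)\partial_j-(\partial_j\omega)\partial_i$ is divergence free and annihilates $\omega$. Therefore
$$
\int Xg\,d\mu=0\qquad\text{for every smooth }g. \tag{4}
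$$
Taking $g=H(\phi)X\phi$ gives
$$
\int h(\phi)(X\phi)^2\,d\mu=-\int H(\phi)\,X^2\phi\,d\mu\le C_ML\,\mu(\mathbb T^d).
$$
Sum over $i<j$ and use (3). ∎

### Step 3. The gradient is rarely close to a given line

Put $\varepsilon_n=\beta^{5^{-n}}$ and $s=\varepsilon_N$. Thus $\beta\le\varepsilon_1\le\dots\le\varepsilon_N=s$ and $\varepsilon_n=\varepsilon_{n+1}^5$.

**Lemma 3.** *For small $\beta$, uniformly in the unit vector $u$,*
$$
\mu\{|u\wedge\nabla\omega|\le\varepsilon_1\}\le CL^2s^p .
$$

*Proof.* By (3), it suffices to bound the measure of
$$
E=\{|u\wedge\nabla\omega|\le\varepsilon_1,\ |\nabla\omega|\ge s\}.
$$
By compactness, $\max_{n\le N}D_n\ge c_*>0$ on $\mathbb T^d\times S^{d-1}$. Take $\beta$ so small that $s<c_*$.

Let $x\in E$. The inequality $D_n(x,u)\le\varepsilon_n$ holds for $n=1$ and fails for some $n\le N$. Let $n+1$ be the first index at which it fails. Every member of $\mathcal D_{n+1}^u$ has the form $\partial_i^u\phi$ with $\phi\in\mathcal D_n^u$. So some $\phi\in\mathcal D_n^u$ satisfies
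$$
|\phi(x)|\le\varepsilon_n,\qquad |u\wedge\nabla\phi(x)|>\varepsilon_{n+1}. \tag{5}
$$
Write $t=\varepsilon_{n+1}$. Then $t\le s$ and $\beta\le\varepsilon_1\le\varepsilon_n=t^5$. By (5) and (2), for small $\beta$ we have, at $x$,
$$
h(\phi)\ge\frac1{2t^5},\qquad
|\nabla\omega\wedge\nabla\phi|\ge st-C\varepsilon_1\ge t^2-Ct^5\ge\frac{t^2}2 .
$$
Thus $h(\phi)|\nabla\omega\wedge\nabla\phi|^2\ge1/(8t)\ge1/(8s)$ at $x$. Since $x\in E$ was arbitrary,
$$
\mu(E)\le8s\sum_{n=1}^{N-1}\sum_{\phi\in\mathcal D_n^u}\int h(\phi)\,|\nabla\omega\wedge\nabla\phi|^2\,d\mu .
$$
The number of terms and the $C^2$ norms of the functions $\phi$ are bounded independently of $u$. Lemma 2 gives $\mu(E)\le CL^2s\le CL^2s^p$. ∎

### Step 4. Proof of Theorem B(a)

Any two of $k_1,k_2,k_3$ can serve as the integration variables, with no change of measure. Split the integral according to the size of
$$
W=|\nabla\omega(k_1)\wedge\nabla\omega(k_3)| .
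$$

*The region $W\ge\varepsilon_1^2$.* Here $1\le\varepsilon_1^{-4}W^2$. For fixed $k_2$, apply Lemma 2 to $\mu_1$ and $\phi(x)=\omega(x-k_2+k_0)-\alpha_3$. Then integrate in $k_2$, using (3). The contribution is at most
$$
CL^3\varepsilon_1^{-4}=CL^3\varepsilon_1/\beta .
$$

*The region $W<\varepsilon_1^2$.* Bound $h(\omega(k_2)-\alpha_2)$ by $1/\beta$, and use $k_1,k_3$ as variables. In this region, either $|\nabla\omega(k_3)|<\varepsilon_1$, or
$$
|u\wedge\nabla\omega(k_1)|\le\varepsilon_1\qquad\text{with }u=\frac{\nabla\omega(k_3)}{|\nabla\omega(k_3)|}.
$$
By (3), the first set has $\mu_1\otimes\mu_3$ measure at most $CL^2\varepsilon_1^p$. By Lemma 3 for each fixed $k_3$, followed by (3), the second has measure at most $CL^3s^p$.

Since $\varepsilon_1\le s\le1$ and $p\le1$, the two regions together give
$$
I(\beta)\le CL^3s^p/\beta=CL^3\beta^{p5^{-N}-1}. \qquad ∎
$$

### Step 5. Proof of Theorem B(b)

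Since $n\le N$, the functions $D_1,\dots,D_{n-1}$ have a common zero $(x_0,u)$. The cylinder
$$
S=\{z\in\mathbb R^d:\ |u\cdot z|\le\beta/4,\ |u\wedge z|\le\beta^{1/n}/4\}
$$
embeds in $\mathbb T^d$ and has volume $c\beta^{1+(d-1)/n}$. Taylor's formula along $u^\perp$ and the Lipschitz bound along $u$ give
$$
|\omega(x_0+z)-\omega(x_0)|\le C_n\beta\qquad(z\in2S).
$$
Choose $k_0=x_0$ and all $\alpha_j=\omega(x_0)$. If $k_1,k_2\in x_0+S$, then $k_3\in x_0+2S$, so each of the three factors is at least $1/((C_n+1)\beta)$. Hence
$$
I(\beta)\ge(C_n+1)^{-3}\beta^{-3}|S|^2=c_n\beta^{2(d-1)/n-1}. \qquad ∎
$$

### Step 6. Proof of Theorem A

If $\omega$ is constant on a hyperplane $x+u^\perp$, then $D_n(x,u)=0$ for all $n$. So $N=\infty$, and Theorem B(b) with large $n$ excludes every $\gamma>0$.

Conversely, suppose that $\omega$ is not constant on any affine hyperplane. For each $(x,u)$, its restriction to $x+u^\perp$ is analytic and nonconstant, so $D_n(x,u)>0$ for some $n$. The open sets $\{D_n>0\}$ therefore cover the compact space $\mathbb T^d\times S^{d-1}$, and $N<\infty$.

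The critical set has measure zero, being the zero set of the nonzero analytic function $|\nabla\omega|^2$. For $0<q<3$, apply (1) on each shell $\{2^{-j}\le|\nabla\omega|<2^{1-j}\}$ to get
$$
\int|\nabla\omega|^{-q}\,dx\le1+C\sum_{j\ge1}2^{-j(3-q)}(1+j)^{p_0}<\infty .
$$
Theorem B(a) now applies with any $0<p<1$. ∎

## 3. Supplement: the exponent

This section proves Theorem C and is not needed for Theorem A. We repeat the preceding argument with a version of Lemma 2 in which the wedge product appears to the first power.

Assume the hypotheses of Theorem C. Write $A\lessapprox B$ if $A\le C_\theta\beta^{-\theta}B$ for every $\theta>0$. Let $d\nu=w\,d\mu$. For $0<\theta<1$ we have $w\le\beta^{-\theta}|\nabla\omega|^{\theta-1}$. So Lemma 1 and (3), with $r=p=1-\theta$, give
$$
\nu(\mathbb T^d)\lessapprox1,\qquad \mu\{|\nabla\omega|<s\}\lessapprox s\quad(\beta\le s\le1). \tag{6}
$$

**Lemma 4.** *Uniformly for real $\phi$ in a family that is bounded in every $C^m$ norm,*
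$$
\int h(\phi)\,|\nabla\omega\wedge\nabla\phi|\,d\nu\lessapprox1 .
$$

*Proof.* Let $X$ be as in Lemma 2. Since $|Xw|\le|\nabla\omega||\nabla w|\le Cw$, identity (4) applied to $gw$ gives
$$
\Big|\int Xg\,d\nu\Big|\le C\int|g|\,d\nu . \tag{7}
$$
Fix an integer $m\ge1$; constants may now depend on $m$. For $0\le l\le m$ put
$$
\eta_l=\beta^{1-l/m},\qquad F_l=\operatorname{arsinh}(X^l\phi/\eta_l),\qquad A_l=\int|XF_l|\,d\nu .
$$
Then $|F_l|\le CL$ and
$$
XF_l=\frac{X^{l+1}\phi}{\sqrt{(X^l\phi)^2+\eta_l^2}} .
$$
For $l<m$, this has the same sign as $F_{l+1}$. Where $|X^{l+1}\phi|\ge2\eta_{l+1}$, we have $|F_{l+1}|\ge1$. Elsewhere, $|XF_l|\le2\eta_{l+1}/\eta_l=2\beta^{-1/m}$. In both cases,
$$
|XF_l|\le2\beta^{-1/m}+F_{l+1}XF_l=2\beta^{-1/m}+X(F_lF_{l+1})-F_l\,XF_{l+1}.
$$
Integrating and using (7),
$$
A_l\le CL^2\beta^{-1/m}\nu(\mathbb T^d)+CL\,A_{l+1}.
$$
Since $\eta_m=1$, we have $A_m\le C\nu(\mathbb T^d)$. Iteration gives
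$$
\int h(\phi)|X\phi|\,d\nu=A_0\le CL^{m+1}\beta^{-1/m}\nu(\mathbb T^d).
$$
Sum over the fields $X$, use (6), and take $m$ large. ∎

**Proof of Theorem C.** Put $\lambda=\beta^{2/(2N+1)}$ and $G=\{|\nabla\omega|\ge\sqrt\lambda\}$. On $G$ let $e=\nabla\omega/|\nabla\omega|$. Since $w|\nabla\omega|\ge1/2$ on $G$, (6) and Lemma 4 give
$$
\mu(G^c)\lessapprox\sqrt\lambda,\qquad \int_Gh(\phi)\,|e\wedge\nabla\phi|\,d\mu\lessapprox1. \tag{8}
$$

Let $\delta=\kappa\lambda^{N-1}$, where $\kappa>0$ is a sufficiently small constant. We claim that, uniformly in the unit vector $u$,
$$
\mu\{x\in G:\ |u\wedge e(x)|\le\delta\}\lessapprox\lambda. \tag{9}
$$
Use the new thresholds $\varepsilon_n=\frac12c_*\lambda^{N-n}$ for $1\le n\le N$. For small $\beta$ they lie in $[\beta,c_*)$. At a point $x$ of the set in (9), we have $D_1(x,u)\le C\delta\le\varepsilon_1$. As in Lemma 3, there are $1\le n<N$ and $\phi\in\mathcal D_n^u$ satisfying (5). By (2), at $x$,
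$$
|e\wedge\nabla\phi|\ge\varepsilon_{n+1}-C\delta\ge\frac{\varepsilon_{n+1}}2,
\qquad\text{so}\qquad
h(\phi)\,|e\wedge\nabla\phi|\ge\frac{\varepsilon_{n+1}}{4\varepsilon_n}=\frac1{4\lambda}.
$$
Summing the second bound in (8) over these finitely many $\phi$ proves (9).

Among $k_1,k_2,k_3$, two points $k_i,k_j$ lie both in $G$ or both outside $G$. Call the remaining point $k_l$. For each choice of the pair there are three regions to consider.

1. *Both points lie outside $G$.* Bound the $l$-th factor by $1/\beta$. By (8), the contribution is $\lessapprox\lambda/\beta$.

2. *Both lie in $G$, and $|e(k_i)\wedge e(k_j)|\le\delta$.* Bound the $l$-th factor by $1/\beta$. Apply (9) with $u=e(k_j)$, and then (3). The contribution is $\lessapprox\lambda/\beta$.

3. *Both lie in $G$, and $|e(k_i)\wedge e(k_j)|>\delta$.* For fixed $k_l$ we have $k_j=\pm k_i+z$ with $z$ fixed. The function $\phi(x)=\omega(\pm x+z)-\alpha_j$ satisfies $|e\wedge\nabla\phi|\ge\delta\sqrt\lambda$ at $x=k_i$. Apply (8) in $k_i$ and (3) in $k_l$. The contribution is $\lessapprox(\delta\sqrt\lambda)^{-1}=\kappa^{-1}\lambda/\beta$.

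Hence $I(\beta)\lessapprox\lambda/\beta$. ∎

## 4. Remarks

**Semi-dispersivity.** Lemma 1 also yields the other theorem stated in [1, Section 2]. Let $\omega$ be nonconstant and analytic, and assume (1). Lemma 1 does not use finite type. With the integrability proved in Step 6, it gives
$$
\int|\nabla\omega|^{-r}\,d\mu\le C_rL\quad(0\le r<1),\qquad \int|\nabla\omega|^{-1}\,d\mu\le CL^{p_0+1}.
$$
For the second bound, note that $w^3\le8^{1-j}|\nabla\omega|^{-3}$ on $\{2^{-j}\beta\le|\nabla\omega|<2^{1-j}\beta\}$. Hence (1) gives $\int w^3\,dx\le C\sum_{j\ge0}8^{-j}(L+j)^{p_0}\le CL^{p_0}$. This proves [1, Theorem 2.2], with one logarithm fewer at $r=1$.

**The integrability threshold $2$ cannot be lowered.** Take $\omega=\cos2\pi x_1+2\cos2\pi x_2$ on $\mathbb T^d$. Because the amplitudes differ, $\omega$ is nonconstant on every line along which $(x_1,x_2)$ varies. It is therefore nonconstant on every hyperplane. Also $|\nabla\omega|^{-1}\in L^q$ for all $q<2$. But the argument of Step 5, with $x_0=0$ and $S=\{|z_1|,|z_2|\le\sqrt\beta/4\}\subset\mathbb T^d$, gives $I(\beta)\ge c/\beta$.

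**The nearest-neighbour Laplacian.** For $\omega=\sum_{j=1}^3(1-\cos2\pi x_j)$ on $\mathbb T^3$, Theorem C gives every $\gamma<2/7$. The integrability hypothesis holds because $\omega$ is a Morse function, so we only need $N\le3$.

Write $a_j=\cos2\pi x_j$ and $b_j=\sin2\pi x_j$, and suppose $D_1=D_2=0$ at $(x,u)$. Then $\sum b_jv_j$ and $\sum a_jv_j^2$ vanish for $v\in u^\perp$. A nondegenerate quadratic form on $\mathbb R^3$ cannot vanish on a plane, so we may assume $a_3=0$. Then $b_3=\pm1$, and $v_1,v_2$ are coordinates on $u^\perp=\{\sum b_jv_j=0\}$. This forces $a_1=a_2=0$, so all $b_j=\pm1$. The cubic Taylor term on $u^\perp$ is a nonzero multiple of $\sum(b_jv_j)^3=3\prod b_jv_j$, which does not vanish identically. Thus $D_3(x,u)>0$.
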